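\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathsf K}
\newcommand{\LFS}{\Lambda_{\rm FS}}
\newcommand{\Ls}{\Lambda_{\rm s}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\dv}{\operatorname{div}}

\title{Optimal symmetry ranges in Caffarelli-Kohn-Nirenberg interpolation inequalities and logarithmic Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when radial functions are optimal in the Caffarelli-Kohn-Nirenberg inequalities with exponent $\theta<1$ throughout their region of linear stability. This happens exactly when $\theta$ is at least a threshold $\theta_c<1$, for which we give an explicit bound and the exact asymptotics as $p\to2$. If $d\ge3$ and $p$ is close to the Sobolev exponent, it happens for every admissible $\theta$. For the weighted logarithmic Hardy inequalities it happens if and only if $\gamma\ge d/4+1+1/(2d)$.
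\end{abstract}

\section{Introduction and main results}

Fix $d\ge2$. We write $2^*=2d/(d-2)$, understood as $\infty$ when $d=2$, and
\[
\vartheta(p,d)=\frac{d\,(p-2)}{2p},\qquad a_c=\frac{d-2}2,\qquad\Lambda=(a_c-a)^2\quad\text{for }a<a_c .
\]

\noindent\textbf{Caffarelli-Kohn-Nirenberg inequalities (CKN)} \cite{CKN}. For $2<p<2^*$, $\vartheta(p,d)\le\theta\le1$ and $b=a-a_c+d/p$,
\[
\Big(\int_{\R^d}\frac{|v|^p}{|x|^{bp}}\Big)^{2/p}\le\mathsf C\,\Big(\int_{\R^d}\frac{|\nabla v|^2}{|x|^{2a}}\Big)^{\theta}\Big(\int_{\R^d}\frac{v^2}{|x|^{2a+2}}\Big)^{1-\theta}.
\]

\noindent\textbf{Weighted logarithmic Hardy inequalities (WLH)} \cite{DDFT}. For $\gamma\ge d/4$, with $\gamma>1/2$ if $d=2$, and $\int|x|^{-2a-2}v^2=1$,
\[
\int_{\R^d}\frac{v^2}{|x|^{2a+2}}\log\big(|x|^{2(a_c-a)}v^2\big)\le2\gamma\log\Big(\mathsf C\int_{\R^d}\frac{|\nabla v|^2}{|x|^{2a}}\Big).
\]

Put $s=\log|x|$, $\omega=x/|x|$ and $u(s,\omega)=|x|^{a_c-a}v(x)$, as in \cite{CW}. We equip $\mathcal C=\R\times\Sp^{d-1}$ with $d\mu=ds\,d\sigma$, where $\sigma$ is the uniform probability measure. Finding the best constants amounts to minimizing
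\[
\mathcal Q[u]=\frac{(\|\nabla u\|_2^2+\Lambda\|u\|_2^2)^\theta\,\|u\|_2^{2(1-\theta)}}{\|u\|_p^2}
\qquad\text{or}\qquad
\mathcal Q[u]=(\|\nabla u\|_2^2+\Lambda)\,e^{-\frac1{2\gamma}\int u^2\log u^2}
\]
over $u\in\mathrm H^1(\mathcal C)$ with $\|u\|_2=1$. Let $\K$ be the infimum, and $\K^*$ the infimum among \emph{symmetric} functions, those depending on $s$ only. The constant $\K^*$ is explicit \cite{DDFT}. It is attained by a dilate of $(\cosh s)^{-2/(p-2)}$ for CKN and by a Gaussian for WLH.

There is a number $\Ls$ such that $\K=\K^*$ if and only if $\Lambda\le\Ls$; see \cite{DETT} or Lemma~\ref{L:ref}. Linear instability \cite{FS,DDFT} gives $\Ls\le\LFS$, where
\[
\LFS=4\,\frac{d-1}{p^2-4}\,\frac{(2\theta-1)p+2}{p+2}\quad\text{for CKN},\qquad\LFS=(d-1)\big(\gamma-\tfrac14\big)\quad\text{for WLH}.
\]
The case $\theta=1$ was settled by Dolbeault, Esteban and Loss, and Frank and Peteranderl added a remainder term.

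\begin{theorem}[\cite{DEL16,FP}]\label{T:known}
If $\theta=1$, then $\Ls=\LFS$. Let moreover $\Lambda=\LFS$, $\|u\|^2=\|\nabla u\|_2^2+\Lambda\|u\|_2^2$, and let $\mathcal M$ be the set of optimal functions, all of which are symmetric. Then for some $c=c(p,d)>0$,
\[
\|u\|^2-\K^*\|u\|_p^2\ge c\,\|u\|^{-2}\inf_{w\in\mathcal M}\|u-w\|^4\qquad\forall\,u\in\mathrm H^1(\mathcal C)\setminus\{0\}.
\]
\end{theorem}

For $\theta<1$ and for WLH, it may happen that $\Ls<\LFS$ \cite{DETT}. Dolbeault, Esteban, Filippas and Tertikas \cite{DEFT} proved symmetry up to values of $\Lambda$ which lie below
\begin{equation}\label{old}
\frac{d-1}4\,\frac{2p\theta-3(p-2)}{p-2}\quad\text{for CKN},\qquad(d-1)\big(\gamma-\tfrac34\big)\quad\text{for WLH}.
\end{equation}
They conjectured that $\Ls=\LFS$ for $\theta$ near $1$, in line with the bifurcation analysis of \cite{DE14}. Their method can be fed with Theorem~\ref{T:known} (see the survey \cite{DEL18}), but its range then still stops strictly before $\LFS$. To our knowledge, $\Ls=\LFS$ has not been established for any $\theta<1$, nor for any $\gamma$.

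To state our results, let
\begin{equation}\label{eta}
\eta=\frac{(4d-5)\big(\frac{2p}{p-2}-d\big)-2(d+1)}{4(d+1)^2},\qquad\chi=\Big(\frac{2p}{p+2}\Big)^2\eta,\qquad\gamma_c=\frac d4+1+\frac1{2d}.
\end{equation}

\begin{theorem}\label{T:CKN}
Let $d\ge2$ and $2<p<2^*$. There is $\theta_c=\theta_c(p,d)\in[\vartheta(p,d),1)$ such that, in CKN, $\Ls=\LFS$ if and only if $\theta\ge\theta_c$. It has the following properties.
\begin{enumerate}
\item[(i)] If $d\ge3$, there is $p_d<2^*$ such that $\theta_c=\vartheta(p,d)$ for $p_d<p<2^*$. Hence $\Ls=\LFS$ for these $p$ and every admissible $\theta$.
\item[(ii)] If $\eta>0$, then $\theta_c\le1-\frac{p+2}{2p}\,\frac\chi{1+\chi}$. For every $p\in(2,2^*)$,
\[
d\le\frac{2p}{p-2}\,\theta_c\le d+\frac{17}4+\frac{81}{16d-20}.
\]
\item[(iii)] $\lim_{p\to2}\theta_c/(p-2)=\gamma_c$.
\end{enumerate}
If $\theta\ge\theta_c$ and $\Lambda\le\LFS$, all minimizers are symmetric, except possibly when both inequalities are equalities. In case (i) there is no exception.
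\end{theorem}

For WLH we obtain the threshold exactly.

\begin{theorem}\label{T:WLH}
Let $d\ge2$. In WLH, $\Ls=\LFS$ if and only if $\gamma\ge\gamma_c$. If $\gamma\ge\gamma_c$ and $\Lambda\le\LFS$, all minimizers are symmetric.
\end{theorem}

This follows from a sharp form of the logarithmic Sobolev inequality on the sphere.

\begin{theorem}\label{T:LS}
Let $m\ge1$ and $\kappa_0=\frac{(m+2)(m+3)}{m+1}$. If $v\in\mathrm H^1(\Sp^m)$ and $\|v\|_2=1$, then
\begin{equation}\label{LS}
2\int v^2\log v^2\,d\sigma\le\kappa_0\log\Big(1+\frac{4\,\|\nabla v\|_2^2}{m\,\kappa_0}\Big),
\end{equation}
with equality only for constants. The inequality fails if $\kappa_0$ is replaced by a smaller positive number.
\end{theorem}

The heat flow gives \eqref{LS} with the larger constant $4(m+2)^2/(4m-1)$ \cite{DEKL,DE20}; see \cite{BD} for related phase transitions on the sphere. Below the thresholds we have a simple bound, which improves on \cite[Theorems 3 and 4]{DEFT} in all of their cases.

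\begin{proposition}\label{P:all}
In CKN with $\theta<1$ and in WLH, all minimizers are symmetric if $\Lambda>0$ does not exceed the value \eqref{old}.
\end{proposition}

Our results stop short of a formula for $\theta_c$ at intermediate values of $p$, and $p_d$ is not explicit.

Section~\ref{S:ref} reformulates the problem and proves Proposition~\ref{P:all}. Section~\ref{S:log} proves Theorem~\ref{T:LS}. In Section~\ref{S:red} we reduce CKN to a variational problem on the sphere, without losing the value $\LFS$. Its minimizers are studied in Section~\ref{S:rig}. Theorems~\ref{T:CKN} and~\ref{T:WLH} are proved in Section~\ref{S:proofs}, and Section~\ref{S:num} gives examples.

\section{Reformulation and a first symmetry result}\label{S:ref}

We use the parameters
\[
m=d-1,\qquad k=\frac{p+2}{p-2},\qquad\ell=k-m>0,\qquad\kappa=(k+1)\theta-1\in[m,k].
\]
WLH is treated as the case $p=2$, with $\kappa=4\gamma-1$. In both cases $\LFS=4m\kappa/(p+2)^2$. For $\|u\|_2=1$, let
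\[
z=\frac{(p+2)^2}{4m}\,\|\nabla_\omega u\|_2^2,\qquad\mathcal D_p[u]=\frac4{p-2}\log\int|u|^p\,d\mu-\log\|\partial_su\|_2^2-c_p .
\]
If $p=2$, the first term of $\mathcal D_p$ means $2\int u^2\log u^2$. The constant $c_p$ is chosen so that the maximum of $\mathcal D_p$ over symmetric functions is $0$. The explicit maximizers show that $c_p\to c_2$ as $p\to2$. Both $z$ and $\mathcal D_p$ are invariant under the dilations $u\mapsto\sqrt L\,u(Ls,\omega)$.

\begin{lemma}\label{L:ref}
With $k+1$ replaced by $4\gamma$ when $p=2$, we have
\begin{equation}\label{ref}
(k+1)\log\frac{\mathcal Q[u]}{\K^*}\ge\kappa\log\Big(1+\frac\LFS\Lambda\,\frac z\kappa\Big)-\mathcal D_p[u],
\end{equation}
with equality for some dilate of $u$. In particular, $\Ls=\LFS$ if and only if
\begin{equation}\label{goal}
\mathcal D_p[u]\le\kappa\log(1+z/\kappa)\qquad\text{for all }u .
\end{equation}
If \eqref{goal} is strict for $z>0$, all minimizers are symmetric for $\Lambda\le\LFS$.
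\end{lemma}

\begin{proof}
Let $A=\|\partial_su\|_2^2$ and $A'=\|\nabla_\omega u\|_2^2+\Lambda$. Then
\[
(k+1)\log\mathcal Q[u]=(\kappa+1)\log(A+A')-\log A-c_p-\mathcal D_p[u].
\]
Dilations change only $A$, and the minimum is at $A=A'/\kappa$. The value $\K^*$ corresponds to $A'=\Lambda$ and $\mathcal D_p=0$.
\end{proof}

The right side of \eqref{goal} is continuous in $\kappa$, and strictly increasing when $z>0$. Hence there is a least $\kappa_c\ge m$ for which \eqref{goal} holds, provided it holds for some $\kappa$. For $p>2$ we set $\theta_c=(\kappa_c+1)/(k+1)$.

The next lemma is the slicing argument of \cite{DEL12}. For $p=2$ it is the usual tensorization of the entropy.

\begin{lemma}\label{L:marg}
Let $v(\omega)=\|u(\cdot,\omega)\|_{\mathrm L^2(\R)}$. Then $\|\nabla v\|_2\le\|\nabla_\omega u\|_2$ and
\[
\mathcal D_p[u]\le k\log\|v\|_{2k/(k-2)}^2\quad(2<p<6),\qquad\mathcal D_2[u]\le2\int v^2\log v^2\,d\sigma .
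\]
For $p=2$, equality holds throughout if $u$ is the product of $v$ and a Gaussian in $s$.
\end{lemma}

\begin{proof}
The gradient bound is the Cauchy-Schwarz inequality. With $A(\omega)=\int|\partial_su|^2ds$, the definition of $c_p$ gives
\[
\int|u|^pds\le(e^{c_p}A)^{\frac{p-2}4}v^{\frac{p+2}2},\qquad2\int u^2\log u^2\,ds\le2v^2\log v^2+v^2\log\frac{e^{c_2}A}{v^2}.
\]
Integrate in $\omega$ and apply H\"older's and Jensen's inequality, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:all}]
The value \eqref{old} is $m(\kappa-2)/4$, so we may assume $\kappa>2$. We use Lemma~\ref{L:marg}, H\"older's inequality, and the inequality $\|v\|_q^2\le\|v\|_2^2+\frac{q-2}m\|\nabla v\|_2^2$ of \cite{BV,Be}, valid for $q=\frac{2\kappa}{\kappa-2}$ since $\kappa\ge m$. They give
\begin{equation}\label{rough}
\mathcal D_p[u]\le\kappa\log\|v\|_q^2\le\kappa\log\Big(1+\frac{4\,\|\nabla_\omega u\|_2^2}{m(\kappa-2)}\Big).
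\end{equation}
The H\"older step is strict unless $v$ is constant, in which case $\mathcal D_p[u]\le0$. By \eqref{ref}, $\mathcal Q[u]>\K^*$ whenever $z>0$.
\end{proof}

From now on, $x$ is the last coordinate of $\omega\in\Sp^m$ and $S=1-x^2$. Functions of $x$ are called \emph{zonal}, and a prime denotes $d/dx$. For such functions $d\sigma$ is proportional to $S^{m/2-1}dx$, $|\nabla\psi|^2=S\psi'^2$ and $\dv(\psi\nabla x)=S\psi'-mx\psi$. In particular,
\begin{equation}\label{ibp}
\int(S\psi'-mx\psi)\,d\sigma=0,\qquad\int S\,d\sigma=\frac m{m+1},\qquad\int S^2d\sigma=\frac{m(m+2)}{(m+1)(m+3)}.
\end{equation}
Given a parameter $\lambda$, we always write $\delta=\lambda-m$.

\section{A sharp inequality on the sphere}\label{S:log}

\begin{lemma}\label{L:log}
Let $\delta>0$. Let $\rho>0$ be a smooth, zonal, nonconstant probability density, nondecreasing in $x$, such that $\Delta\log\rho+\frac12|\nabla\log\rho|^2+\lambda\log\rho$ is constant. Then
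\[
I:=\int\rho\,|\nabla\log\rho|^2d\sigma\le m\,\delta\,\frac{\kappa_0+\delta}{m+\delta}<\kappa_0\,\delta .
\]
\end{lemma}

\begin{proof}
Let $g=(\log\rho)'\ge0$. Differentiating the equation gives
\begin{equation}\label{g}
(S^{m/2+1}\rho\,g')'=S^{m/2}\rho\,g\,(xg-\delta).
\end{equation}

\emph{Step 1: pointwise bounds.} An interior zero of $g$ would be double and force $g\equiv0$. A zero at an endpoint would also force $g\equiv0$, because \eqref{g} bounds $|g'(x)|$ by a multiple of the supremum of $g$ between $x$ and that endpoint. So $g>0$ on $[-1,1]$.

The function $S^{m/2+1}\rho g'$ vanishes at $\pm1$ and decreases on $[-1,0]$. If it had a first zero $x_0\in(0,1)$, then $x_0g(x_0)\ge\delta$. Both this function and $xg$ would then increase on $(x_0,1)$, which is impossible. Hence $y:=(1/g)'>0$ on $(-1,1)$. Equation \eqref{g} becomes
\begin{equation}\label{y}
Sy'=\big((m+2)y-1\big)x+\delta/g-Sg\,y(1-2y),
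\end{equation}
or equivalently $\big(S^{m/2+1}g^2(1-2y)\big)'=-S^{m/2}g^2\,(mx+2\delta/g)$. The right side has integral zero and $mx+2\delta/g$ is strictly increasing. Therefore $y<1/2$ on $(-1,1)$, and also at $\pm1$ by \eqref{y}.

\emph{Step 2: a bound in the mean.} In this proof, $\av\psi=\int\psi\rho\,d\sigma$ and $\av\psi_*=\av{S^2g^2\psi}$. By \eqref{ibp},
\begin{equation}\label{star}
\av{S\psi'-(m+4)x\psi+Sg(1-2y)\psi}_*=0 .
\end{equation}
The derivative of \eqref{y} is
\[
Sy''-(m+4)xy'+Sg(1-4y)y'=(m+2+\delta)y-1+(2xg+Sg^2y)\,y(1-2y).
\]
Multiply it by $\varphi=y/(1-2y)$ and put $Y=y'/(1-2y)$. Applying \eqref{star} first to $\varphi y'$ and then to $gy^2$, we obtain
\begin{align*}
\av{\varphi\,\big(1-(m+2+\delta)y\big)}_*&=\av{SY^2+2Sgy^2Y+2xgy^2+Sg^2y^3}_*\\
&=\av{S\Big(Y^2+2\,\frac{2+my}{m+4}\,gyY+\frac{2+(m-2)y}{m+4}\,g^2y^2\Big)}_* .
\end{align*}
For $0\le y\le\frac12$ we have $2+my\le\frac12(m+4)$ and $2+my\le2\,(2+(m-2)y)$, so the quadratic form is nonnegative. With $y_0=1/(m+2)$, it follows that $\av{\varphi\,(y-y_0)}_*\le0$.

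Since $\varphi/(y+y_0)$ increases with $y$, we have $\varphi\,(y-y_0)\ge c\,(y^2-y_0^2)$ for a constant $c>0$. Thus the quantities $A_j=\av{y^j}_*$ satisfy $A_2\le y_0^2A_0$, and $A_1\le y_0A_0$ by the Cauchy-Schwarz inequality.

\emph{Step 3: conclusion.} Let $U=\av{xSg}$. Apply \eqref{ibp} to $x\rho$ and to $Sg\rho$, and integrate \eqref{g} against $1/g$ and against $x$. This gives
\[
m=(m+1)\av S+U,\quad(m+2)U=A_0-A_1,\quad\delta\av S=U-A_2,\quad I=A_0+A_1+\delta U .
\]
By Step 2, $U\ge(m+1)y_0^2A_0$. Hence $A_2\le\frac1{m+1}U$ and $A_1\le\frac{m+2}{m+1}U$, and we conclude from
\[
m\delta=(m+1)(U-A_2)+\delta U\ge(m+\delta)U,\qquad I=(m+2+\delta)U+2A_1\le(\kappa_0+\delta)U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LS}]
Let $\mathsf e(\lambda)$ be the supremum of $2\int v^2\log v^2-\frac4\lambda\|\nabla v\|_2^2$ under $\|v\|_2=1$. The classical logarithmic Sobolev inequality says that $\mathsf e(m)=0$. By compactness and rearrangement, there is a maximizer $v\ge0$ which is zonal and nondecreasing. It solves $-\Delta v=\lambda v\log v+cv$, so it is positive \cite{Va} and smooth. Either $\rho=v^2$ is constant or Lemma~\ref{L:log} applies to it.

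Since $\mathsf e$ is convex in $1/\lambda$, we get $\mathsf e'(\lambda)=I/\lambda^2<\kappa_0(\lambda-m)/\lambda^2$ for a.e.\ $\lambda>m$. Thus
\[
\mathsf e(\lambda)<\kappa_0\Big(\log\frac\lambda m+\frac m\lambda-1\Big)\qquad\text{for }\lambda>m .
\]
For any nonconstant $v$, the choice $\lambda=m+4\|\nabla v\|_2^2/\kappa_0$ gives \eqref{LS} with strict inequality.

For optimality, take $v$ proportional to $1+\epsilon x+\frac{m\,\epsilon^2}{2(m+2)}\big(x^2-\frac1{m+1}\big)$. Then $z:=\frac4m\|\nabla v\|_2^2\sim\frac{4\epsilon^2}{m+1}$, and Taylor's formula yields
\[
z-2\int v^2\log v^2\,d\sigma=\frac{8\,\epsilon^4}{(m+1)(m+2)(m+3)}+o(\epsilon^4)=\frac{z^2}{2\kappa_0}+o(z^2).
\]
On the other hand, $z-\kappa\log(1+z/\kappa)\sim z^2/(2\kappa)$.
\end{proof}

\section{Reduction to a problem on the sphere}\label{S:red}

For $p>2$, Lemma~\ref{L:marg} loses a factor at first order in $z$, so it cannot reach $\LFS$. We use instead
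\[
\mathsf J(\lambda)=\inf\ \|\tau\|_k^2\;\frac{\int\tau^{-1}\big(\frac4k|\nabla\phi|^2+\lambda\phi^2\big)\,d\sigma}{\int\tau\phi^2\,d\sigma}.
\]
The infimum runs over zonal functions $0\le\tau\in\mathrm L^k(\Sp^m)$ and $0\le\phi\in\mathrm W^{1,r}(\Sp^m)$ with $\int\tau\phi^2>0$. Here $r=2k/(k+1)$, and $0/0=0$ in the integrand.

\begin{proposition}\label{P:red}
For every $\lambda>0$ and every $u$ with $\|u\|_2=1$,
\[
\mathcal D_p[u]\le k\log\frac{\lambda+mz/k}{\mathsf J(\lambda)} .
\]
\end{proposition}

\begin{proof}
Take $\theta=1$ and $\Lambda=\frac{(k-1)^2}{4k}\lambda=\frac\lambda m\LFS$. By Lemma~\ref{L:ref}, it suffices to prove that $\K\ge\K^*(\mathsf J/\lambda)^{k/(k+1)}$.

There is a smooth positive minimizer $u$ for $\K$ \cite{CW}. By rearrangement we may take it zonal, even in $s$ and nonincreasing in $|s|$. As in \cite{DEL16}, we use the pressure variable $f=u^{-2/(k-1)}$. Let $F=f(0,\cdot)$, so that $f\ge F$.

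Let $\beta>0$ and $\phi>0$ be the first eigenvalue and eigenfunction of
\begin{equation}\label{eig}
-\tfrac4{k\lambda}\dv(F\nabla\phi)+F\phi=\beta\,\phi/F .
\end{equation}
The function $\phi$ is zonal. With $Z=\frac2kF\,\nabla\log\phi$, equation \eqref{eig} reads $P(F)=\beta$, where
\[
P(y)=y^2-\tfrac2\lambda\,y\dv Z-\tfrac k\lambda|Z|^2 .
\]
For $t\ge0$, let $F_t(\omega)\ge F(\omega)$ be the positive root of $P=\beta+t^2$. Since everything is zonal, $\frac k2Z/F_t$ is the gradient of some function $\log\phi_t$. Then \eqref{eig} holds for $F_t$, $\phi_t$ and $\beta+t^2$. Testing $\mathsf J$ with $(1/F_t,\phi_t)$ gives
\begin{equation}\label{slice}
\int F_t^{-k}\,d\sigma\ge(\mathsf J/\lambda)^{k/2}(\beta+t^2)^{-k/2}.
\end{equation}

Now use $|\nabla_\omega f|^2\ge-2Z\cdot\nabla_\omega f-|Z|^2$ and integrate by parts on the sphere. Then apply the arithmetic-geometric mean inequality on each half-line, as in the classical Modica-Mortola bound:
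\begin{align*}
\tfrac1\Lambda\|\nabla u\|_2^2+\|u\|_2^2-\beta\|u\|_p^p&\ge\int f^{-k-1}\big(\tfrac k\lambda|\partial_sf|^2+P(f)-\beta\big)\,d\mu\\
&\ge4\sqrt{\tfrac k\lambda}\int\!\!\int_F^\infty y^{-k-1}\sqrt{P(y)-\beta}\;dy\,d\sigma=\frac4{\sqrt{k\lambda}}\int_0^\infty\!\!\int F_t^{-k}\,d\sigma\,dt .
\end{align*}
With $c=\frac4{\sqrt{k\lambda}}\int_0^\infty(1+t^2)^{-k/2}dt$, inequality \eqref{slice} yields
\[
\tfrac1\Lambda\|\nabla u\|_2^2+\|u\|_2^2\ge\min_{\beta>0}\Big(\beta\|u\|_p^p+c\,(\mathsf J/\lambda)^{\frac k2}\beta^{\frac{1-k}2}\Big)=c'\,(\mathsf J/\lambda)^{\frac k{k+1}}\|u\|_p^2 ,
\]
where $c'$ depends only on $k$ and $\lambda$.

To identify $c'$, take $f=\cosh(\sqrt{\lambda/k}\,s)$. Then $Z=0$, $\beta=1$ and $\|u\|_p^p=\frac{k-1}2c$. Every step is an equality if $\mathsf J/\lambda$ is replaced by $1$. Hence $c'=\K^*/\Lambda$.
\end{proof}

\begin{lemma}\label{L:EL}
$\mathsf J(\lambda)$ is attained. Every minimizer is smooth and positive and, after multiplying $\tau$ and $\phi$ by constants, solves
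\begin{equation}\label{EL}
2\tau^{k+1}=\tfrac4{k\lambda}|\nabla\phi|^2+(1+\tau^2)\phi^2,\qquad\tfrac4{k\lambda}\dv(\nabla\phi/\tau)=\phi/\tau-\tau\phi .
\end{equation}
\end{lemma}

\begin{proof}
Take a minimizing sequence with $\|\tau\|_k=\int\tau\phi^2=1$. By H\"older's inequality, $\phi$ is bounded in $\mathrm W^{1,r}$, which embeds compactly in $\mathrm L^{2k/(k-1)}$ because $k>m$. So the denominator passes to the weak limit. The numerator is jointly convex in $(\tau,\phi)$, and a minimizer exists.

Normalize it so that the ratio of the two integrals is $\lambda$ and $\int\tau\phi^2=\int\tau^k$. Multiplicative variations of $\tau$ give the first equation. The competitors $\big(\max\{\tau,|\epsilon|^b\},|\phi+\epsilon\psi|\big)$, with $1/k<b<1$ and $\psi$ smooth, give the second, since the truncation costs $o(\epsilon)$.

Let $\mathbf A=\nabla\phi/\tau$. For $V$ a suitable multiple of $1+\tau^r$, equations \eqref{EL} imply
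\[
|\mathbf A|\le c\,|\nabla\phi|^{r-1},\qquad\mathbf A\cdot\nabla\phi\ge c^{-1}|\nabla\phi|^r-V\phi^r,\qquad|\dv\mathbf A|\le V\phi^{r-1}.
\]
Here $V\in\mathrm L^{k/r}$ and $k>m$. Under these conditions Serrin's Harnack inequality \cite{Se} shows that $\phi$ is continuous and positive. (If $m=1$, then $\phi$, $\mathbf A$ and $\tau$ are bounded, and one adds a dummy variable.)

Write $\mathbf A=\psi\nabla x$. Then $\phi'=\tau\psi$, and $\tau$ is a smooth positive function of $(\phi,S\psi^2)$ by the first equation. Moreover $\psi=S^{-m/2}\int_{\pm1}^xS^{m/2-1}\dv\mathbf A\,dx$. As $\dv\mathbf A\in\mathrm L^k$, the function $S\psi^2$ is continuous on $[-1,1]$, and so is $\tau$. Finally, if $\tau,\phi\in C^j[-1,1]$, then $\psi,S\psi'\in C^j$, so that $\phi,S\psi^2,\tau\in C^{j+1}$.
\end{proof}

For a minimizer, let $\av\cdot$ denote the average with respect to the probability measure proportional to $\tau^{-1}\phi^2d\sigma$, and let
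\[
G=\tfrac2k\,\phi'/\phi,\qquad h=SG^2,\qquad I=\av h .
\]

\begin{lemma}\label{L:int}
Let $0<\kappa<k$ and $0<\delta_1\le\infty$. Assume that $k(k-\kappa)I<\kappa\,\delta$ for every minimizer with $I>0$ and $0\le\delta\le\delta_1$. Then \eqref{goal} holds strictly for $0<z\le\frac{k\,\kappa\,\delta_1}{m(k-\kappa)}$.
\end{lemma}

\begin{proof}
At $\lambda=m$ we must have $I=0$, so $\mathsf J(m)=m$. The function $\mathsf J$ is concave, and for a.e.\ $\delta\in(0,\delta_1)$,
\[
\frac{d}{d\lambda}\log\mathsf J=\frac1{\lambda+kI}>\frac1{m+k\delta/(k-\kappa)} .
\]
Integrate up to $\delta=\frac{m(k-\kappa)}{k\kappa}z$. We get $\mathsf J>m(1+z/\kappa)^{1-\kappa/k}$, while $\lambda+mz/k=m(1+z/\kappa)$. Now apply Proposition~\ref{P:red}.
\end{proof}

\section{Rigidity estimates}\label{S:rig}

We adapt to \eqref{EL} the integral method of \cite{BE,BV}, keeping the quartic remainder as in \cite{De,DEKL}. Assume $\lambda\ge m$ and define
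\[
\zeta=\frac G\tau,\qquad Q=-S\tau\zeta',\qquad\lambda C=mxG+Q,\qquad N=\ell xG+(k-1)Q=\frac{\ell\lambda C+k(m-1)Q}m .
\]
Equations \eqref{EL} become
\begin{equation}\label{alg}
\tau^2+\tfrac k\lambda h=1+2C,\qquad\tau^{k+1}=\phi^2(1+C).
\end{equation}
In particular $t:=C/(1+C)\in(-1,1)$. The derivatives of \eqref{alg} are
\[
(1+2C)\frac{\tau'}\tau-\frac k\lambda G(xG+Q)=C',\qquad(k+1)\frac{\tau'}\tau=kG+\frac{C'}{1+C}.
\]
Solving them, we find
\[
\frac{\tau'}\tau=(1-E)G,\qquad t'=(1-t)\big(1-(k+1)E\big)G,\qquad\text{where }E:=\frac{(1-t)N}{\lambda(k-t)} .
\]
Since $kh\le\lambda\frac{1+t}{1-t}$ by \eqref{alg}, we have
\begin{equation}\label{E}
Eh=\frac{\ell\,t\,h}{m(k-t)}+BQ\quad\text{with}\quad0\le B\le\frac{m-1}m\,\frac{1+t}{k-t},\qquad|E|\le1+2|Q| .
\end{equation}
Differentiating $\lambda C/\tau=mx\zeta-S\zeta'$ gives
\begin{equation}\label{zeta}
S\zeta''-(m+2)x\zeta'=\Big(\frac{k+1-t}{k-t}\,N-\delta\Big)\zeta .
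\end{equation}
Let $w$ be a weight with $w'=\nu Gw$ for some function $\nu$. We apply \eqref{ibp} to $w\phi^2\tau S\zeta\zeta'$, to $w\phi^2\tau^2S\zeta^3$ and to $w\phi^2\zeta$, and obtain
\begin{align}
\delta\av{wh}&=\av{w\Big(Q^2-(k+1-E+\nu)Qh+\frac{k+1-t}{k-t}Nh\Big)},\label{A}\\
(m+2)\av{wxGh}&=\av{w\big((k+2-2E+\nu)h^2-3Qh\big)},\label{B}\\
\lambda\av{w(\tau^2-1)}&=\av{w(k+2\nu)h}.\label{C}
\end{align}
We put $\alpha=\ell/(m+2)$. Then \eqref{eta} reads $(4m-1)\alpha=2+4(m+2)\eta$ and $\chi=(1+1/k)^2\eta$.

\begin{lemma}\label{L:heat}
If $\eta>0$ and $I>0$, then $k\chi I<\delta$.
\end{lemma}

\begin{proof}
Let $H=\frac{k+1}kh$. With $w=1$, identities \eqref{A} and \eqref{B} give
\[
\delta I=\av{Q^2-(1+3\alpha)QH+\alpha\,\frac{k(k+2)}{k+1}H^2+Eh\,(Q-2\alpha H)+\frac{tNh}{k(k-t)}}.
\]
Set $\xi=\frac{k(k-1)}{m(k+1)}\frac t{k-t}$, so that $-\frac{k-1}{m(k+2)}<\xi<\frac1m$. By \eqref{E} and $tC\ge0$, the last two terms add up to at least
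\[
\xi QH-\Big(\frac{2\ell\alpha}{k-1}\,\xi+B\alpha^2\Big)H^2 .
\]
We complete the square and use $\alpha(k+1)-\frac14(1+3\alpha)^2=(k+2)\eta+\frac14(1+\alpha)$. This gives
\begin{equation}\label{sq}
\delta I\ge\av{\Big(Q-\frac{1+3\alpha-\xi}2H\Big)^2+\Gamma H^2},\qquad\Gamma=(k+2)\eta+\frac{1+\alpha}4-\frac\alpha{k+1}-L,
\end{equation}
where
\[
L=B\alpha^2+\frac{\xi^2}4+\xi\Big(\frac{2\ell\alpha}{k-1}-\frac{1+3\alpha}2\Big).
\]
We claim that $L<\frac14+2\eta$. There are three cases.

If $m=1$, then $B=0$, $\alpha=\frac23+4\eta$ and $L=\frac14\xi^2-\frac16\xi+2\eta\xi$. For $\xi\ge0$ this is at most $\frac1{12}+2\eta$. For $\xi<0$ we have $|\xi|\le\frac\alpha{1+\alpha}$, so $L\le\frac5{12}|\xi|\le\frac\alpha4=\frac16+\eta$.

If $m\ge2$ and $\xi\ge0$, then $B\alpha\le\frac{2(m-1)}{m(m+2)}\le\frac4{15}$. Hence $L\le(\frac4{15}+\frac14)\alpha$, and the claim follows from $\alpha\le\frac27+\frac{16}7\eta$.

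If $m\ge2$ and $\xi<0$, then $B\alpha\le\frac2{15}$. We also have
\[
(k-1)(1+3\alpha)-4\ell\alpha=m-1+(4m-1)\alpha-(m+2)\alpha^2\le m+1+4(m+2)\eta
\]
and $k+2=(m+2)(1+\alpha)$. Using $\alpha\ge\frac27$ when $m=2$, we get
\[
L\le\frac{2\alpha}{15}+\frac1{16}+\frac{m+1+4(m+2)\eta}{2m(m+2)(1+\alpha)}\le\frac4{105}+\frac1{16}+\frac7{48}+\frac{137}{105}\eta<\frac14+2\eta .
\]

This proves the claim. Since $\eta>0$ forces $k>3$, we get $\Gamma>k\eta$. Therefore $\delta I>k\eta\av{H^2}\ge k\chi I^2$.
\end{proof}

Near the two ends of the range of $p$ we need finer information, but only for small $\delta$.

\begin{lemma}\label{L:ends}
Fix $m$ and consider a sequence of parameters $(k,\lambda)$, with $\delta\ge0$, and of minimizers with $I>0$.
\begin{enumerate}
\item[(a)] If $k\to\infty$ and $\delta\to0$, then eventually $\delta>0$, and $\limsup k^2I/\delta\le\kappa_0$.
\item[(b)] If $m\ge2$, $\ell\to0$ and $\delta/\ell\to0$, then eventually $\delta>0$, and $\limsup\ell I/\delta\le\frac{m(m+3)}{(m+1)(m+2)}<1$.
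\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely. We shall use the following consequence of Poincar\'e's inequality: zonal probability densities whose gradients tend to $0$ in $\mathrm L^1(\Sp^m)$ converge to $1$ in $\mathrm L^1$, and locally uniformly on $(-1,1)$.

(a) Put $\epsilon^2=k^2I$, $g=kG/\epsilon$ and $R=kQ/\epsilon^2$. Lemma~\ref{L:heat} gives $\epsilon^2=O(\delta)$, and we may assume $\delta=O(\epsilon^2)$. Then $\av{Sg^2}=1$, and $\av{R^2+S^2g^4}=O(1)$ by \eqref{sq}. Since
\[
\av{|\nabla\log(\phi^2/\tau)|}\le\av{(k+2|Q|)\sqrt h}\to0,
\]
the density of $\av\cdot$ tends to $1$.

On compact subintervals of $(-1,1)$, we have $\tau'/\tau\to0$ in $\mathrm L^1$ and $\tau(g/\tau)'=-\epsilon R/S\to0$ in $\mathrm L^2$. So $g$ tends locally uniformly to a constant $g_0$. The bound on $\av{S^2g^4}$ ensures that $g_0^2\int S\,d\sigma=1$. Equation \eqref{zeta} reads
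\[
-\tau\Big(\frac{S^{m/2}R}\tau\Big)'=S^{m/2}g\,\Big[\frac{k+1-t}{k-t}\Big(\frac\ell k\,xg+\frac{k-1}k\,\epsilon R\Big)-\frac\delta\epsilon\Big].
\]
Hence the local weak limit $R_0\in\mathrm L^2(d\sigma)$ of $R$ solves $(S^{m/2}R_0)'=-S^{m/2}xg_0^2$. As $S^{-m/2}\notin\mathrm L^2(d\sigma)$, we get $R_0=Sg_0^2/(m+2)$. Multiply \eqref{sq} by $k^2/\epsilon^4$. Lower semicontinuity and \eqref{ibp} give
\[
\liminf\frac\delta{\epsilon^2}\ge\int\Big[\Big(R_0-\frac{3Sg_0^2}{2(m+2)}\Big)^2+\frac{4m-1}{4(m+2)^2}S^2g_0^4\Big]d\sigma=\frac{m\,g_0^4}{(m+2)^2}\int S^2d\sigma=\frac1{\kappa_0}.
\]

(b) Let $F=1/\tau$ and $D=\delta/\ell$, and let $\av\cdot_*$ be the normalized average with weight $\phi^2$. Take $w=(k-t)F$ in \eqref{A} and $w=(k+1-t)F$ in \eqref{B}. We obtain
\begin{multline*}
\delta\av{(k-t)F^2h}_*=\av{F^2\big((k-t)Q^2-(k+1)(1-t)EQh\big)}_*\\
+\alpha\av{F^2\big(k(k+2-t-tE)h^2-3(k+1-t)Qh\big)}_* .
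\end{multline*}
Insert \eqref{E}. Since $(k^2-1)(1-t^2)\le(k-t)^2$, the coefficient of $Q^2$ is at least $(k-t)(1-\frac1m)\ge\frac12$. The coefficient of $Qh$ is $O(\ell)$. Therefore
\begin{equation}\label{F}
D\av{(k-t)F^2h}_*\ge\av{F^2\Big[\frac{Q^2}{4\ell}+\Big(\frac{m(m+2-t)}{m+2}-O(\ell)\Big)h^2\Big]}_* .
\end{equation}
So $D>0$, and by the Cauchy-Schwarz inequality
\[
\av{F^2h}_*=O(D)\av{F^2}_*,\qquad\av{F^2(h^2+Q^2)}_*=O(D^2)\av{F^2}_* .
\]
Identity \eqref{C} with $w=F$ now gives $\av{F^2}_*=1+O(D)$, and hence $\av{Fh}_*=O(D)$. With $w=1$ it gives $\av\tau_*=\av F_*+O(D)$. As $\av\tau_*\av F_*\ge1$, we deduce that $\av{(F-1)^2}_*\to0$. Moreover
\[
\av{|\nabla\log\phi^2|}_*^2\le k^2\av{Fh}_*\av\tau_*\to0,
\]
so the density of $\av\cdot_*$ tends to $1$.

We have $\av{S\zeta^2}_*=\av{F^2h}_*=O(D)$ and $\av{S^2\zeta'^2}_*=\av{F^2Q^2}_*=O(D^2)$. Thus $\zeta/\sqrt D$ tends locally uniformly to a constant $\zeta_0$. By \eqref{alg}, $t\to0$ in measure. The bound on $\av{F^2h^2}_*$ makes $F^2h/D$ and $Fh/D$ uniformly integrable. Dividing \eqref{F} by $D^2$ and using Fatou's lemma, we find $\zeta_0^2\int S\ge\zeta_0^4\int S^2$. Finally,
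\[
\frac ID=\frac{\av{Fh}_*}{D\av F_*}\to\zeta_0^2\int S\,d\sigma\le\frac{(\int S\,d\sigma)^2}{\int S^2d\sigma}=\frac{m(m+3)}{(m+1)(m+2)}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:WLH}]
By Lemma~\ref{L:marg} and Theorem~\ref{T:LS}, inequality \eqref{goal} with $p=2$ holds if and only if $4\gamma-1\ge\kappa_0$, that is, $\gamma\ge\gamma_c$. It is then strict for $z>0$, because either $v$ is nonconstant or $\mathcal D_2[u]\le0$. Lemma~\ref{L:ref} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CKN}]
\emph{The bound $\theta_c<1$.} The squared distance in Theorem~\ref{T:known} is at least $\|\nabla_\omega u\|_2^2$. Apply that theorem to the dilate for which \eqref{ref} is an equality. For some $c>0$, we get
\[
\mathcal D_p[u]\le k\log\Big(1+\frac zk\Big)-\frac{c\,z^2}{(z+k)^2}\le\kappa\log\Big(1+\frac z\kappa\Big)+\frac{z^2}2\Big(\frac1\kappa-\frac1k\Big)-\frac{c\,z^2}{(z+k)^2}.
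\]
Fix $\kappa_1\in(m,k)$. The corresponding CKN inequality gives $\mathcal D_p[u]\le\kappa_1\log(1+z)+O(1)$. So there is $z_1$ such that \eqref{goal} holds for $z\ge z_1$ and all $\kappa\ge(k+\kappa_1)/2$. The displayed bound covers $z\le z_1$ once $\kappa$ is close to $k$. Hence $\kappa_c<k$. The general assertion on minimizers follows from \eqref{ref} and strict monotonicity in $\kappa$ and $\Lambda$.

\medskip\emph{Proof of (ii).} If $\eta>0$, Lemmas~\ref{L:int} and~\ref{L:heat} give \eqref{goal} for $\kappa=k/(1+\chi)$, which exceeds $m$. This is the first bound. Next, let $\bar\kappa=4(m+2)^2/(4m-1)$. Then $\bar\kappa(1+\eta)\ge\bar\kappa+\ell-2\ge k$. Whatever the sign of $\eta$, we get $\kappa_c\le k/(1+\max\{\eta,0\})\le\bar\kappa$, which is the second bound.

\medskip\emph{Proof of (iii).} We must show that $\kappa_c\to\kappa_0$. If $\kappa<\kappa_0$, the product of a smooth $v$ and a Gaussian violates \eqref{goal} for $p=2$. By continuity it also does so for $p$ near $2$.

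Let $\kappa>\kappa_0$ and let $p$ be close to $2$. By Lemmas~\ref{L:int} and~\ref{L:ends}(a), inequality \eqref{goal} holds for $z\le z_0$, with $z_0>0$ independent of $p$. Using \eqref{rough} with $m+3<\kappa_0$ in place of $\kappa$, we see that it holds for $z\ge z_1$, with $z_1$ independent of $p$. For $z_0\le z\le z_1$, the function $v$ of Lemma~\ref{L:marg} stays bounded in $\mathrm H^1$. Uniformly as $p\to2$, we then have
\[
\mathcal D_p[u]\le2\int v^2\log v^2\,d\sigma+o(1)\le\kappa_0\log(1+z/\kappa_0)+o(1)<\kappa\log(1+z/\kappa).
\]

\medskip\emph{Proof of (i).} We show that \eqref{goal} with $\kappa=m$ is strict for $z>0$ if $p$ is close to $2^*$. Otherwise there are $p_j\to2^*$ and $u_j\ge0$ with $z_j>0$ and $\mathcal Q[u_j]\le\K^*$, where $\theta=\vartheta(p_j,d)$ and $\Lambda=\LFS=\frac{m^2}4(1-\frac1k)^2$. By Lemmas~\ref{L:int} and~\ref{L:ends}(b), the numbers $z_j$ stay away from $0$. We now normalize by $\|u_j\|_{2^*}=1$.

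On $\mathcal C$, the sharp Sobolev inequality reads $\mathcal E[u]:=\|\nabla u\|_2^2+a_c^2\|u\|_2^2\ge\Sigma\,\|u\|_{2^*}^2$. Up to translations and rotations, its normalized positive extremals are
\[
U_\epsilon=c_d\,\Big(\frac{\sqrt{1-\epsilon^2}}{\cosh s-\epsilon x}\Big)^{a_c},\qquad0\le\epsilon<1,
\]
and $\Sigma=\frac dm\,a_c^2\,\|U_0\|_2^2$.

Regard $X=u^{-1/a_c}$ as a random variable for the probability measure $u^{2^*}d\mu$. For $0<r<2$, set
\[
\mathcal H_r[u]=\log\mathbb E X^2-\tfrac2r\log\mathbb E X^r\ge0 .
\]
This quantity is nonincreasing in $r$, and it does not change if $X$ is multiplied by a constant. With $r_j=p_j(1-\theta)\to0$, we have
\[
\log\mathcal Q[u]=\theta\log\big(\mathcal E[u]+(\Lambda-a_c^2)\|u\|_2^2\big)+(1-\theta)\,\mathcal H_{r_j}[u],\qquad\frac{\Lambda-a_c^2}{(1-\theta)\,\Sigma}\to\frac1{a_c\|U_0\|_2^2}.
\]
Since $\mathcal Q[u_j]\le\K^*\le\mathcal Q[U_0]$, it follows that $\mathcal E[u_j]\to\Sigma$ and
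\begin{equation}\label{lim}
\limsup\Big(\mathcal H_{r_j}[u_j]-\mathcal H_{r_j}[U_0]-\frac1{a_c}\Big(1-\frac{\|u_j\|_2^2}{\|U_0\|_2^2}\Big)\Big)\le0 .
\end{equation}
By the compactness of optimizing sequences modulo symmetries \cite{Li}, we may assume that $u_j-U_{\epsilon_j}\to0$ in $\mathrm H^1(\mathcal C)$ and $\epsilon_j\to\epsilon\in[0,1]$. As $z_j$ stays away from $0$, we have $\epsilon>0$.

For $\epsilon<1$, write $\omega=(\omega',x)$ and $\varsigma=\sqrt{1-\epsilon^2}$. The conformal map
\[
\Xi=\frac{(\epsilon\cosh s-x,\ \varsigma\,\omega',\ \varsigma\sinh s)}{\cosh s-\epsilon x}\in\Sp^d
\]
sends $U_\epsilon^{2^*}d\mu$ to the uniform probability measure. It turns $U_\epsilon^{-1/a_c}$ into $c_d^{-1/a_c}\varsigma\,W_\epsilon$, where
\[
W_\epsilon=\big((1-\Xi\cdot e_+)(1-\Xi\cdot e_-)\big)^{-1/2},\qquad e_\pm=(\epsilon,0,\pm\varsigma).
\]
The function $W_\epsilon$ also makes sense for $\epsilon=1$. By rotation invariance, $\int_{\Sp^d}\log W_\epsilon$ does not depend on $\epsilon$.

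Since $u_j/U_{\epsilon_j}\to1$ in $\mathrm L^{2^*}(\Sp^d)$, suitable multiples of $X_j=u_j^{-1/a_c}$ converge in law to $W_\epsilon$. For fixed small $r$, the variables $X_j^r/(\mathbb EX_j^2)^{r/2}$ are uniformly integrable. Together with Fatou's lemma, this gives $\liminf\mathcal H_r[u_j]\ge\log\int W_\epsilon^2-\frac2r\log\int W_\epsilon^r$. Letting $r\to0$, we obtain
\begin{equation}\label{lsc}
\liminf\big(\mathcal H_{r_j}[u_j]-\mathcal H_{r_j}[U_0]\big)\ge\log\frac{\int W_\epsilon^2}{\int W_0^2}.
\end{equation}

Let $d\varpi=a_c(1-y)^{a_c-1}dy$, a probability measure on $(0,1)$. An expansion in powers of $\epsilon$, followed by Euler's transformation of the hypergeometric function, gives
\[
\frac{\|U_\epsilon\|_2^2}{\|U_0\|_2^2}=(1-\epsilon^2)^{a_c}\,{}_2F_1(a_c,a_c;a_c+1;\epsilon^2)=(1-\epsilon^2)\,\Phi(\epsilon),\qquad\Phi(\epsilon):=\int_0^1\frac{d\varpi}{1-\epsilon^2y}.
\]
So the ratio in \eqref{lsc} equals $\Phi(\epsilon)$ if $\epsilon<1$. It is at least $\Phi(1)\in(1,\infty]$ if $\epsilon=1$, because $\int W_1^2\ge\int W_{\epsilon'}^2$ for all $\epsilon'$ by the Cauchy-Schwarz inequality. Finally, an integration by parts shows that
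\[
\frac{1-(1-\epsilon^2)\Phi(\epsilon)}{a_c}=\int_0^1\frac{\epsilon^2(1-y)^{a_c}}{1-\epsilon^2y}\,dy=\int_0^1\log\frac1{1-\epsilon^2y}\,d\varpi ,
\]
and the right side is continuous up to $\epsilon=1$. Thus \eqref{lim} and \eqref{lsc} imply
\[
\log\int_0^1\frac{d\varpi}{1-\epsilon^2y}\le\int_0^1\log\frac1{1-\epsilon^2y}\,d\varpi .
\]
For $\epsilon>0$ this contradicts the strict Jensen inequality.
\end{proof}

\section{Some numerical values and what remains open}\label{S:num}

For $d=2,3,4,5$, the threshold $\gamma_c$ equals $\frac74,\frac{23}{12},\frac{17}8,\frac{47}{20}$. For instance, if $d=3$ and $\gamma=2$, then $\Ls=7/2$, while the range of \cite{DEFT} ends below $5/2$.

For CKN, consider $d=5$ and $\theta=1/2$, the case plotted in \cite[Fig.~1]{DEFT}, where $2<p\le5/2$. Theorem~\ref{T:CKN}(ii) applies when $\eta\ge k^2/(k^2-1)$, and so gives $\Ls=\LFS$ for $2<p\le2.29$. At $p=9/4$ we get $\Ls=2048/289\approx7.09$, while the range of \cite{DEFT} ends below $6$.

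The expansions of \cite{DE14} define an exponent $\vartheta_2(p,d)$ at which the bifurcating branch changes direction. They suggest that $\theta_c=\max\{\vartheta,\vartheta_2\}$. Theorem~\ref{T:WLH} proves the corresponding statement for WLH, and Theorem~\ref{T:CKN} is consistent with it at both ends of the range of $p$. We have not proved it for general $p$. The value of $\Ls$ for $\theta<\theta_c$, or for $\gamma<\gamma_c$, also remains open.

\end{document}
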